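\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Fix}{Fix}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{Traces, ribbon graphs and cyclotomic polynomials\\ of mapping classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\varphi_n(x)$ be the $n$th cyclotomic polynomial, $n\geq3$. Koberda and Michalak proved that some mapping class of algebraically finite type acts on the homology of a closed surface with characteristic polynomial $\varphi_n(x)$ exactly when at most two primes divide $n$. We give a short proof which does not use Nielsen's formula for the characteristic polynomial. The obstruction comes from the traces of two iterates, and all the examples come from one family of ribbon graphs. We then recover their description of the symplectic polynomials which force a mapping class to be pseudo-Anosov.
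\end{abstract}

\section{Introduction}

Write $S_g$ for the closed oriented surface of genus $g$. A mapping class $f\in\Mod(S_g)$ acts on first homology by a matrix $f_*\in\Sp(2g,\Z)$, and one may ask what the characteristic polynomial $\chi_f(x)$ of this matrix says about the Nielsen--Thurston type of $f$.

The criterion of Casson and Bleiler \cite[Lemma 5.1]{CB}, and its refinement in \cite{MS}, give conditions on $\chi_f$ under which $f$ must be pseudo-Anosov. They do not apply when $\chi_f$ is cyclotomic. In that case the relevant question is whether $f$ can be of \emph{algebraically finite type} in the sense of Nielsen \cite{Nielsen}, that is, free of pseudo-Anosov pieces. These are also the classes that contain Morse--Smale diffeomorphisms \cite{Rocha}. Koberda and Michalak recently answered this question, and our aim is to give a simpler proof of their theorem.

\begin{theorem}[{\cite[Theorem 1.1]{KM}}]\label{thm:main}
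For $n\geq3$, there is a mapping class $f$ of algebraically finite type on a closed oriented surface with $\chi_f=\varphi_n$ if and only if $n$ is divisible by at most two distinct primes.
\end{theorem}

For the ``only if'' direction, the argument in \cite{KM} establishes Nielsen's formula for $\chi_f$ in terms of branching data and amphidrome annuli, classifies the minimal reduction systems, and counts the numerator factors when $\varphi_n$ is written as a quotient of products of binomials $x^d-1$. We need none of these steps. An innermost piece of the surface, with orbit of length $k$, puts $f_*$ in block-cyclic form with $k$ blocks. One trace shows that $k$ divides $n/\rad(n)$. If three primes divide $n$, a second trace and the Lefschetz fixed point formula show that $k\geq 2n/\rad(n)$.

For the ``if'' direction, \cite{KM} starts from separate periodic models for $\varphi_p$, $\varphi_4$ and $\varphi_{pq}$. We instead thicken a bipartite graph with edge set $\Z/n$, whose space of cycles is $\Q[x]/(\varphi_n)$.

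The second theorem of \cite{KM} follows, and we include the deduction.

\begin{theorem}[{\cite[Theorem 1.2]{KM}}]\label{thm:criterion}
Let $P(x)$ be a symplectic polynomial of degree $2g$, where $g\geq2$. Every $f\in\Mod(S_g)$ with $\chi_f=P$ is pseudo-Anosov if and only if the following all hold:
\begin{itemize}
\item[(a)] $P$ is symplectically irreducible;
\item[(b)] $P\notin\Z[x^k]$ for every $k>1$;
\item[(c)] if $P=\varphi_n$, then at least three distinct primes divide $n$.
\end{itemize}
\end{theorem}

The individual tools are known. Lemma~\ref{lem:lefschetz} is classical, and Kuribayashi and Momose \cite{KuM} give much finer restrictions on the homological action of a periodic map. Lemma~\ref{lem:piece} is the reducible case of the Casson--Bleiler argument; compare \cite[Section 2]{MS} and \cite[Lemmas 4.1 and 4.2]{KM}. Lemma~\ref{lem:closing} is a form of the cyclic construction in \cite[Lemma 4.9]{KM}. We prove all three below. For $n=pq$, our graph is the complete bipartite spine of the fiber surface of a torus knot, which goes back to Pham \cite{Pham} and is a basic example of A'Campo's t\^ete-\`a-t\^ete graphs \cite{Graf}. What we add is the comparison of two traces in Proposition~\ref{prop:obstruction} and the uniform choice of graphs in Proposition~\ref{prop:construction}.

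Section~2 collects definitions, and Section~3 contains two lemmas on traces. Theorem~\ref{thm:main} is proved in Section~4 and Theorem~\ref{thm:criterion} in Section~5.

\section{Basic notions}

Surfaces are compact and oriented, homeomorphisms preserve orientation, and homology has rational coefficients. We write $f_*$ for the action of $f$ on $H_1$ and put $\chi_f(x)=\det(xI-f_*)$. A mapping class is \emph{periodic} if it contains a diffeomorphism of finite order, where isotopies may move the boundary. By Nielsen realization this is the same as having finite order; see \cite[Chapter 7]{FM}.

A \emph{reduction system} for $f\in\Mod(S_g)$ is a possibly empty set $C$ of disjoint, essential, mutually non-isotopic simple closed curves permuted by a representative of $f$. We use the letter $f$ for this representative too. The class is \emph{reducible} if it has a nonempty reduction system. Cutting along $C$ produces connected surfaces, called the \emph{pieces}, which $f$ permutes. If a piece $Y$ has an orbit of length $k$, its \emph{first-return map} is $f^k|_Y$. We say that $f$ is of \emph{algebraically finite type} if, for some $C$, all first-return maps are periodic. This amounts to the absence of pseudo-Anosov pieces in the Nielsen--Thurston decomposition \cite[Chapter 13]{FM}.

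We denote Euler's function by $\phi$, the M\"obius function by $\mu$, and the product of the primes dividing $n$ by $\rad(n)$. A \emph{symplectic polynomial} is a monic palindromic polynomial of even degree in $\Z[x]$. It is \emph{symplectically irreducible} if it is not a product of two nonconstant symplectic polynomials.

\section{Traces of periodic and reducible mapping classes}

\begin{lemma}\label{lem:lefschetz}
If $h$ is a periodic mapping class of a connected surface $Y$ and $h_*\neq I$, then $\tr h_*\leq2$.
\end{lemma}

\begin{proof}
Represent $h$ by a diffeomorphism of finite order, and average a metric to make it an isometry. An isometry of $Y$ is determined by its value and derivative at one point, so the derivative of $h$ at any fixed point is a nontrivial rotation. Thus each fixed point is interior, isolated and of index $1$. The Lefschetz formula gives
\[
0\leq\#\Fix(h)=1-\tr h_*+\dim H_2(Y)\leq 2-\tr h_*.\qedhere
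\]
\end{proof}

\begin{lemma}\label{lem:piece}
Let $f\in\Mod(S_g)$ have $\chi_f$ irreducible over $\Q$, and let $C$ be any reduction system for $f$. There is a piece $Y$, with orbit length $k$ and first-return map $h$, such that for all $j\geq1$
\begin{equation}\label{eq:blocks}
\tr f_*^{\,j}=
\begin{cases}
k\,\tr h_*^{\,j/k}&\text{if }k\mid j,\\
0&\text{if }k\nmid j.
\end{cases}
\end{equation}
Moreover, $k\leq g$, and $k\geq2$ if $C\neq\varnothing$.
\end{lemma}

\begin{proof}
If $C$ is empty, take $Y=S_g$ and $k=1$. Assume that it is not. By irreducibility, the only $f_*$-invariant subspaces of $H_1(S_g)$ are $0$ and $H_1(S_g)$. The curves of $C$ span an invariant subspace on which the intersection form vanishes. This subspace must be $0$, so every curve of $C$ separates.

Among the subsurfaces bounded by a single curve of $C$, choose $Y$ minimal under inclusion. A curve of $C$ in the interior of $Y$ would bound a smaller one, so $Y$ is a piece. Since $\partial Y$ is essential, $0<\operatorname{genus}(Y)<g$. The pieces $Y,f(Y),\ldots,f^{k-1}(Y)$ have disjoint interiors. Each has one boundary circle, and hence a nondegenerate intersection form. Therefore the natural map
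\[
H_1(Y)\oplus H_1(f(Y))\oplus\cdots\oplus H_1(f^{k-1}(Y))\longrightarrow H_1(S_g)
\]
is injective. Its image is nonzero and invariant, so it is an isomorphism. In particular $g=k\cdot\operatorname{genus}(Y)$, which gives $2\leq k\leq g$.

If $k\nmid j$, then $f_*^{\,j}$ sends each summand to a different one. If $k\mid j$, then it preserves each summand and acts there by a conjugate of $h_*^{\,j/k}$. This proves \eqref{eq:blocks}.
\end{proof}

\section{Realizability of cyclotomic polynomials}

\subsection{Two traces}

Suppose that $\chi_f=\varphi_n$ and $d\mid n$. All eigenvalues of the rational matrix $f_*^{\,n/d}$ are primitive $d$th roots of unity, so its characteristic polynomial is $\varphi_d^{\,\phi(n)/\phi(d)}$. The roots of $\varphi_d$ add up to $\mu(d)$, and we obtain the usual value of a Ramanujan sum:
\begin{equation}\label{eq:ramanujan}
\tr f_*^{\,n/d}=\mu(d)\,\frac{\phi(n)}{\phi(d)}.
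\end{equation}

\begin{proposition}\label{prop:obstruction}
Let $f\in\Mod(S_g)$ satisfy $\chi_f=\varphi_n$, where $n\geq 3$.
\begin{itemize}
\item[(1)] If $n$ is square-free, then $f$ is not reducible.
\item[(2)] If $f$ is of algebraically finite type, then at most two distinct primes divide $n$.
\end{itemize}
\end{proposition}

\begin{proof}
Put $s=n/\rad(n)$. Let $C$ be a reduction system, and take $k$ and $h$ from Lemma~\ref{lem:piece}. By \eqref{eq:ramanujan} with $d=\rad(n)$, the trace of $f_*^{\,s}$ is nonzero. So \eqref{eq:blocks} gives
\[
k\mid s.
\]
If $n$ is square-free, then $k=s=1$ and $C$ is empty. This is (1).

For (2), choose $C$ so that all first-return maps are periodic. Suppose that at least three primes divide $n$. Let $p,q$ be the two smallest, so that the others are at least $5$, and put $j=n/(pq)$. Then \eqref{eq:ramanujan} gives
\[
\tr f_*^{\,j}=\frac{\phi(n)}{(p-1)(q-1)}
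=s\prod_{\substack{r\mid n\text{ prime}\\ r\neq p,q}}(r-1)\geq4s.
\]
Since $k\mid s\mid j$, formula \eqref{eq:blocks} yields $\tr h_*^{\,j/k}\geq4s/k\geq4$. But $h^{j/k}$ is periodic, and $h_*^{\,j/k}\neq I$ because it is a restriction of $f_*^{\,j}$, whose eigenvalues have order $pq$. This contradicts Lemma~\ref{lem:lefschetz}.
\end{proof}

\begin{example}
Let $\chi_f=\varphi_{30}$. Then $\tr f_*=-1\neq0$, so $f$ is not reducible. Also $\tr f_*^{\,5}=4$, so $f^5$ has Lefschetz number $-2$ and $f$ is not periodic.
\end{example}

\subsection{Ribbon graphs}

We will build our examples on surfaces with boundary, and close them up as follows.

\begin{lemma}\label{lem:closing}
Let $X$ be a surface with $k$ components, each of positive genus and with one boundary circle, and let $h$ be a diffeomorphism of $X$ permuting the components cyclically. Then there is a mapping class $f$ of a closed connected surface such that $\chi_f=\chi_h$. It is reducible if $k\geq2$, and of algebraically finite type if $h$ has finite order.
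\end{lemma}

\begin{proof}
Let $B$ be a sphere with $k$ holes, permuted cyclically by a rotation $\rho$ of order $k$. Isotope $h$ within a collar $N$ of $\partial X$ to a map $h'$ whose $k$th power is the identity on $\partial X$. We can then glue $\partial X$ to $\partial B$ so that $h'$ matches $\rho$. Put $S=X\cup B$ and $f=h'\cup\rho$. The surface $S$ is the connected sum of the capped components of $X$, so $H_1(X)\to H_1(S)$ is an isomorphism and $\chi_f=\chi_h$.

For $k\geq3$ the circles of $\partial X$ form a reduction system, and for $k=2$ the core of the annulus $B$ does. If $h$ has finite order $m$, choose $N$ to be $h$-invariant. As $k\mid m$, the map $f^m$ is the identity outside $N$. It is thus a product of powers of Dehn twists about disjoint curves, and $f$ has no pseudo-Anosov piece.
\end{proof}

\begin{proposition}\label{prop:construction}
If $n\geq3$ is divisible by at most two distinct primes, then $\varphi_n=\chi_f$ for a mapping class $f$ of algebraically finite type on a closed surface.
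\end{proposition}

\begin{proof}
Put
\[
(a,b)=
\begin{cases}
(n/p,\;n/q)&\text{if $n$ has exactly two prime divisors $p,q$},\\
(n/p,\;1)&\text{if $n$ is a power of a prime $p$}.
\end{cases}
\]
These numbers have two properties:
\begin{itemize}
\item[(i)] the proper divisors of $n$ are exactly the numbers dividing $a$ or $b$;
\item[(ii)] $\gcd(a+b,n)=\gcd(a,b)$.
\end{itemize}
Property (i) is clear. In the first case (ii) says that $p+q$ is prime to $pq$. In the second it says that $p$ does not divide $n/p+1$, which holds because $n\neq2$.

Consider the graph with black vertices $\Z/a$, white vertices $\Z/b$ and edges $\Z/n$, in which the edge $i$ runs from the black vertex $i\bmod a$ to the white vertex $i\bmod b$. Order the edges cyclically by $i\mapsto i+a$ around black vertices and by $i\mapsto i+b$ around white ones. Replacing vertices by oriented discs, and edges by bands attached in these orders, gives an oriented surface $X$ which deformation retracts to the graph. The shift $i\mapsto i+1$ respects the cyclic orders, so it induces a diffeomorphism $h$ of $X$ of order $n$.

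The components of $X$ correspond to the cosets of $\langle a,b\rangle$ in $\Z/n$, and $h$ permutes them cyclically. A boundary circle which follows the edge $i$ from black to white returns along $i+b$ and sets out again along $i+a+b$. So the boundary circles correspond to the cosets of $\langle a+b\rangle$. The two subgroups coincide by (ii), and hence each component has exactly one boundary circle.

Identify the edge $i$ with $x^i$, and likewise for the vertices, so that $h$ acts as multiplication by $x$. Then $H_1(X)$ is the kernel of the boundary map
\[
\Q[x]/(x^n-1)\longrightarrow\Q[x]/(x^a-1)\oplus\Q[x]/(x^b-1),\qquad u\longmapsto(-u,u).
\]
This kernel is the ideal generated by $\lcm(x^a-1,x^b-1)$, which equals $(x^n-1)/\varphi_n(x)$ by (i). Therefore $H_1(X)\cong\Q[x]/(\varphi_n)$ and $\chi_h=\varphi_n$. The components of $X$ are homeomorphic to one another and $H_1(X)\neq0$, so they have positive genus. Now apply Lemma~\ref{lem:closing}.
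\end{proof}

Propositions~\ref{prop:obstruction}(2) and~\ref{prop:construction} together prove Theorem~\ref{thm:main}. The additional assertions of \cite[Theorem 4.10]{KM} also follow.

\begin{corollary}\label{cor:types}
Let $f\in\Mod(S_g)$ satisfy $\chi_f=\varphi_n$, where $n\geq3$. Then $f_*$ has order $n$, and:
\begin{itemize}
\item[(1)] if $n$ is square-free or equal to $4$, and $f$ is of algebraically finite type, then $f$ is periodic;
\item[(2)] if $n$ is a product of three or more distinct primes, then $f$ is pseudo-Anosov.
\end{itemize}
\end{corollary}

\begin{proof}
The eigenvalues of $f_*$ are distinct and have order $n$, so $f_*$ has order $n$. In both (1) and (2), every reduction system is empty. For square-free $n$ this is Proposition~\ref{prop:obstruction}(1), and for $n=4$ it follows from Lemma~\ref{lem:piece}, since $g=1$. This proves (1). In (2), Proposition~\ref{prop:obstruction}(2) shows that $f$ is not periodic either, so it is pseudo-Anosov by the Nielsen--Thurston classification.
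\end{proof}

\section{The complete homological criterion}

We follow the deduction in \cite[Section 5]{KM}, which rests on two published results. Neither was used above.
\begin{itemize}
\item \emph{The Casson--Bleiler criterion} \cite[Proposition 2]{MS}. Let $g\geq2$ and $f\in\Mod(S_g)$. If $\chi_f$ satisfies (a) and (b) of Theorem~\ref{thm:criterion} and is not a cyclotomic polynomial, then $f$ is pseudo-Anosov.
\item \emph{Realization of symplectic polynomials} \cite[Section 3]{MS}. A symplectic polynomial of degree $2m>0$ equals $\chi_h$ for some diffeomorphism $h$ of the surface of genus $m$ with one boundary circle, and $h$ can be taken to fix that circle pointwise.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Assume (a)--(c), and let $\chi_f=P$. The Casson--Bleiler criterion settles the case in which $P$ is not cyclotomic. If $P=\varphi_n$, then (b) and the identity $\varphi_n(x)=\varphi_{\rad(n)}(x^{n/\rad(n)})$ show that $n$ is square-free. By (c) and Corollary~\ref{cor:types}(2), $f$ is pseudo-Anosov.

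For the converse, we realize $P$ by a class which is not pseudo-Anosov whenever one of the conditions fails. If (c) fails, Proposition~\ref{prop:construction} provides one. If (a) fails, realize the two symplectic factors of $P$ on surfaces with one boundary circle, and glue these together to get a reducible class.

Finally, suppose that (a) holds and (b) fails. Then $P(x)=R(x^k)$, where $R$ is monic and palindromic and we may take $k$ prime. If $\deg R$ were odd, we would have $k=2$ and $R(-1)=0$. Then $P$ would be the product of $x^2+1$ and a symplectic polynomial of degree $2g-2>0$, contrary to (a). So $R$ is symplectic, and $R=\chi_{h_0}$ for a diffeomorphism $h_0$ of a surface $Y$ with one boundary circle. On $X=Y\times\{1,\ldots,k\}$ define $h(y,i)=(y,i+1)$ for $i<k$ and $h(y,k)=(h_0(y),1)$. The matrix of $h_*$ is block-cyclic, so $\chi_h(x)=\chi_{h_0}(x^k)=P(x)$. Lemma~\ref{lem:closing} now gives a reducible class with characteristic polynomial $P$.
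\end{proof}

\begin{remark}
We have made the hypothesis $g\geq2$ explicit in Theorem~\ref{thm:criterion}. On the torus, a class with $\chi_f=x^2-tx+1$ is Anosov exactly when $|t|\geq3$, and (c) fails exactly when $|t|\leq1$. So for $g=1$ the statement holds apart from the two exceptions $(x\pm1)^2$. Theorem~\ref{thm:main} needs no restriction on the genus.
\end{remark}

\end{document}
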